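# UNION BOUND AND RELIABILITY FUNCTION: GAUSSIAN CHANNEL WITH ORDINARY AND LIST DECODING

Claude

*Autonomous unpublished manuscript*

*At all rates below the critical one, the union bound gives the error probability of a good code once an exponentially small fraction of its words is discarded. The accuracy is a constant factor for any list size, and a factor $1+e^{-cn}$ for ordinary decoding. From this the reliability function is found, for every list size, on an interval below the critical rate. For ordinary decoding the interval reaches the Delsarte rate, and on it the minimal error probability itself is found with exponentially small relative error.*

## § 1. Introduction and main results

A word $x\in\mathbb R^n$ sent over the Gaussian channel is received as $y=x+\xi$, where $\xi$ is a standard Gaussian vector. A code is a set $\mathcal C=\{x_1,\dots,x_M\}$ with $\|x_i\|^2=An$, where $A>0$ is fixed. Let $p_i(y)$ be the output density for $x_i$, and let $p_{(1)}\ge p_{(2)}\ge\dots$ be these densities in decreasing order.

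The decoder outputs a list of $L$ words, $L=1$ being ordinary decoding. Throughout, $m=L+1$. The average error probability $P_{\rm e}(\mathcal C)$ of the best decoder is given by
$$\mathcal E(\mathcal C):=MP_{\rm e}(\mathcal C)=\int\sum_{k\ge m}p_{(k)}(y)\,dy .$$
Denote by $P_L(R,A,n)$ its infimum over codes with $M=\lceil e^{Rn}\rceil$. The reliability function is
$$E_L(R,A)=\limsup_{n\to\infty}\frac1n\ln\frac1{P_L(R,A,n)}.$$

Let $u_{\rm cr}\in(0,\min\{A,L\})$ be the smaller root of
$$u^2-(A+m)u+LA=0,\tag{1}$$
and put
$$\tau_{\rm cr}=1-\frac{mu_{\rm cr}}{LA},\qquad R_{\rm cr}=\frac12\ln\frac1{1-\tau_{\rm cr}},\qquad E_{\rm cr}=\frac{u_{\rm cr}}2+\frac12\ln\Big(1-\frac{u_{\rm cr}}m\Big).$$
The sphere-packing exponent has value $E_{\rm cr}$ and slope $-L$ at the critical rate $R_{\rm cr}$. It equals $E_L(R,A)$ from $R_{\rm cr}$ up to capacity. For $R\le R_{\rm cr}$, random coding gives
$$P_L(R,A,n)\le\exp\{-n[E_{\rm cr}+L(R_{\rm cr}-R)]+o(n)\}.\tag{2}$$
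For these facts see [1–3] and, for lists, [4].

For $L=1$, upper bounds on $E_1(R,A)$ below $R_{\rm cr}$ were obtained from the code spectrum in [5–8]. Barg and McGregor [6] observed that such bounds can meet (2). Burnashev [8] proved, for every $A$, that the exponent in (2) is exact for $R_{\rm KL}(\tau_{\rm cr})\le R\le R_{\rm cr}$. Here $R_{\rm KL}(\tau)$ is the Kabatiansky–Levenshtein bound [9] on the rate of spherical codes with inner products at most $\tau$. These results concern the exponent only. For $L\ge2$, I know of no rate in $(0,R_{\rm cr})$ at which $E_L(R,A)$ has been determined.

The difficulty is that the events in the union bound may overlap. In [8] one distance is selected at which the overlaps cost at most $e^{o(n)}$. Here we use the Brunn–Minkowski inequality to show that many words can compete for the same outputs only if some word has a union bound of at least $e^{-nE_{\rm cr}-o(n)}$. This argument applies to every list size.

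For an $m$-element set $S$ of codewords put $w(S)=\int\min_{i\in S}p_i\,dy$. The union bound is
$$\mathcal E(\mathcal C)\le W(\mathcal C):=\sum_Sw(S)=\int\sum_{k\ge m}\binom{k-1}{L}p_{(k)}\,dy.\tag{3}$$
For $L=1$ we have $W=\sum_{i\ne j}Q(\|x_i-x_j\|/2)$, where $Q$ is the Gaussian tail function. Below, $n$ is large, and $c,C$ denote positive constants independent of $n$.

**Theorem 1.** *Let $L\ge1$ and $E>E_{\rm cr}$. Every code with $P_{\rm e}(\mathcal C)\le e^{-nE}$ has a subcode $\mathcal C'$ such that*
$$|\mathcal C'|\ge(1-e^{-cn})|\mathcal C|,\qquad W(\mathcal C')\le C\,\mathcal E(\mathcal C),$$
*where $c,C$ depend only on $A,L,E$. For $L=1$ the factor $C$ can be replaced by $1+e^{-cn}$.*

*Remark 1.* By (2), the theorem applies to optimal codes of every rate $R<R_{\rm cr}$. The threshold $E_{\rm cr}$ cannot be lowered. Indeed, at rates slightly above $R_{\rm cr}$ the bound (14) below is exponentially larger than the optimal value of $\mathcal E$.

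Introduce the functions
$$I(a)=-\tfrac12\ln(1-a^2),\qquad V(a)=I(a)+\frac{a^2}{1-a^2}\ln\frac1a ,$$
and the number
$$\gamma=\max_{0<a\le\min\{\tau_{\rm cr},1/3\}}\Big\{\frac12\ln\frac1{1-a}-LV(a)\Big\}.$$
Since $V(a)=o(a)$ as $a\to0$, we have $\gamma>0$.

**Theorem 2.** *For every $A>0$ and every $L\ge1$,*
$$E_L(R,A)=E_{\rm cr}+L(R_{\rm cr}-R),\qquad R_{\rm cr}-\gamma<R\le R_{\rm cr}.$$

*Remark 2.* If $A\to0$ with $L$ fixed, or $L\to\infty$ with $A$ fixed, then $\tau_{\rm cr}\sim A/m^2$. Taking $a=\tau_{\rm cr}$ shows that the uncovered part of $(0,R_{\rm cr})$ has relative length $O(L\tau_{\rm cr}\ln(1/\tau_{\rm cr}))$, which tends to zero.

For $L=1$ both the interval and the accuracy can be improved. Put
$$g(a)=(1+a)\ln(1+a)-a\ln a,\qquad t(a)=\frac{2\sqrt{a(1+a)}}{1+2a}.$$
For $r\ge0$ and $a_1>b_1>a_2>\dots>b_r>a_{r+1}>0$ define
$$\alpha_l=\frac{\prod_j[a_l(1+a_l)-b_j(1+b_j)]}{\prod_{j\ne l}[a_l(1+a_l)-a_j(1+a_j)]},\qquad \Gamma=\sum_l\alpha_lt(a_l),\qquad \chi=\sum_lg(a_l)-\sum_jg(b_j).$$
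The $\alpha_l$ are positive and sum to one. Set
$$R_{\rm D}(\tau)=\inf\{\chi:\Gamma>\tau\}.\tag{4}$$
This is the bound for spherical codes of [10, Chapter 2], where it is shown to be smaller than $R_{\rm KL}(\tau)$. Salmon [11] proved that it is the exact rate of Delsarte's linear program and found it in closed form. Our proofs use only the definition (4).

Let $\nu$ be the law of the inner product of two independent uniform unit vectors in $\mathbb R^n$. Its density is proportional to $(1-\rho^2)^{(n-3)/2}$.

**Theorem 3.** *Let $L=1$, so that $\tau_{\rm cr}=A/(2+\sqrt{4+A^2})$. If $R_{\rm D}(\tau_{\rm cr})<R<R_{\rm cr}$, then for some $c=c(R,A)>0$*
$$P_1(R,A,n)=\big(1-O(e^{-cn})\big)\,M\int Q\Big(\sqrt{An(1-\rho)/2}\Big)\,d\nu(\rho).\tag{5}$$
*In particular,*
$$P_1(R,A,n)\sim\frac{e^{-n(E_{\rm cr}+R_{\rm cr}-R)}}{2\sqrt{\pi n\,\tau_{\rm cr}(1-\tau_{\rm cr})(1+\tau_{\rm cr}^2)}}.\tag{6}$$
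*Moreover, for $0<\tau\le\tau_{\rm cr}$ and $R_{\rm D}(\tau)<R<R_{\rm cr}$,*
$$E_1(R,A)\le\tfrac14A(1-\tau)+I(\tau)-R.\tag{7}$$

*Remark 3.* The low-rate bounds of [8] are (7) with $R_{\rm KL}$ in place of $R_{\rm D}$, so Theorem 3 strengthens both theorems of [8]. For $A=8/3$ we have $R_{\rm cr}\approx0.3466$, and the left end of the interval moves from $0.2779$ to $0.2749$. As $A\to\infty$, the length of the interval tends to $\frac12\ln(\pi/e)\approx0.0724$ instead of $0.0687$. The values of $R_{\rm D}$ are taken from [11].

*Remark 4.* We do not determine $E_1(R,A)$ for $0<R\le R_{\rm D}(\tau_{\rm cr})$. Shannon's lower bound is the minimum of the right side of (7) over $\tau$ with $I(\tau)\le R$. It is exact for all $R$ and $A$ if and only if $I(\tau)$ is the optimal rate of spherical codes for every $\tau$, which is an open problem. One implication follows by letting $A\to\infty$, and the other from Turán's theorem and Theorem 1. Since linear programming is not sharp for Euclidean packings [12], $R_{\rm D}(\tau_{\rm cr})$ need not be the true endpoint.

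In § 2 we bound the contribution of outputs with many competing words, and in § 3 we prove Theorem 1. Theorems 2 and 3 are proved in §§ 4 and 5. Three auxiliary statements are proved in the Appendix.

## § 2. Outputs with many competing codewords

Put $G_K(y)=\max_{k\ge K}k^mp_{(k)}(y)$, with $G_K=0$ if $M<K$. Call a code *$\theta$-sparse* if its words can be numbered so that
$$d_i:=\sum_{S:\ \min S=i}w(S)\le\theta\quad\text{for all }i .$$

**Proposition 1.** *Let $E>E_{\rm cr}$ and $B>0$. There are $K\ge m$ and $c>0$ such that every $e^{-nE}$-sparse code with $\ln M\le Bn$ satisfies*
$$\int G_K\,dy\le e^{-cn}W,\qquad W\le2K^L\mathcal E.\tag{8}$$

**Proof.** By (3), $W\le K^L\mathcal E+(1+\ln M)\int G_K$. So the first inequality implies the second.

Let $c_S$ and $\sqrt{u_Sn}$ be the centre and radius of the smallest ball containing $S$, and let $\phi$ be the standard Gaussian density. Then
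$$\min_{i\in S}p_i(y)\le e^{-u_Sn/2}\phi(y-c_S),\qquad w(S)\ge n^{-L}e^{-u_Sn/2}.\tag{9}$$
The first inequality holds because $c_S$ is a convex combination of points of $S$ on the boundary of the ball. For the second, integrate over those $y$ for which $|(y-c_S,x_i-c_S)|\le1$ for all $i\in S$.

Suppose the proposition is false. Then there is a sequence of sparse codes with $n,K\to\infty$ and $\int G_K\ge e^{-o(n)}W$.

*Step 1: a regular simplex of competitors.* Let $N=N(y)$ attain the maximum in $G_K(y)$. Colour the pairs of codewords by their squared distance, rounded to a multiple of $\eta n$. Let $k\to\infty$ and $\eta\to0$ so slowly that the Ramsey number $r$ for monochromatic $k$-sets satisfies $r\le K$ and $r^k\le n$.

Draw $y$ with density proportional to $G_K$. Then draw a uniform $k$-subset $F$ of the $N(y)$ most likely words. By Ramsey's theorem, $F$ is monochromatic with probability at least $1/n$.

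A uniform $m$-subset $S$ of $F$ and the point $y$ have joint density
$$\frac{G_K(y)}{\binom Nm\int G_K}\le e^{o(n)}\,\frac{\min_{i\in S}p_i(y)}W .$$
By (9) and Gaussian tail bounds, for a suitable $o(n)$ we have, outside probability $n^{-2}$,
$$\|y-c_S\|^2=n+o(n),\qquad (y-c_S,x_j)=o(n)\quad(j\in S)\tag{10}$$
simultaneously for all $m$-subsets $S\subset F$.

Hence there is a colour such that, with probability $e^{-o(n)}$, the set $F$ has this colour and satisfies (10). Let $\mathcal F(y)$ be the family of such sets $F$. After passing to a subsequence, their squared edge lengths are $2mun/L+o(n)$ with a constant $u$.

The $m$-subsets of such an $F$ are nearly regular simplices. Thus $u_S=u+o(1)$, and $c_S$ is within $o(\sqrt n)$ of the centroid of $S$. By (10), for distinct $j,l\in F$ and up to $o(n)$,
$$\|y-x_j\|^2=(1+u)n,\qquad(x_j-y,x_l-y)=(1-u/L)n,\tag{11}$$
$$(x_j,x_l)=(A-mu/L)n,\qquad(x_j,y)=(A-u)n,\qquad\|y\|^2=(1+A-u)n .$$
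The Cauchy–Schwarz inequality for $y$ and the centroid of $F$ gives
$$(A-u)^2\le(A-mu/L)(1+A-u).$$
This says that the left side of (1) is nonnegative. Also $u\le LA/m$, while the larger root of (1) exceeds $A$. Therefore $u\le u_{\rm cr}$.

*Step 2: choice of one codeword.* Put $\ell=(2\pi)^{-n/2}e^{-(1+u)n/2}$. If $\mathcal F(y)\ne\varnothing$, then $p_{(N)}(y)\le e^{o(n)}\ell$ by (11). So Step 1 gives
$$\ell\int N^{m-k}|\mathcal F(y)|\,dy\ge e^{-o(n)}W=e^{-o(n)}\sum_id_i .$$
Let $\mathcal F_i(y)$ consist of the members of $\mathcal F(y)$ with least element $i$. Where this family is nonempty, put
$$a_i(y)=\max\{1,N^{m-k}|\mathcal F_i(y)|\}\le M^m.$$
Pigeonholing over $i$ and over dyadic values of $a_i$, we obtain an index $i$, a number $a\ge1$ and a set $\Omega$ on which $a_i\ge a$, such that
$$a\ell\operatorname{vol}\Omega\ge e^{-o(n)}d_i>0.\tag{12}$$

*Step 3: enlarging $\Omega$.* Let $f=\sum_S\prod_{j\in S}p_j^{1/m}$, where the sum is over the $m$-sets of the chosen colour with least element $i$. Each term has integral $e^{-un/2+o(n)}$. So $\int f\le e^{o(n)}d_i$ by (9).

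Let $y\in\Omega$ and $F\in\mathcal F_i(y)$. The centroids of the $m$-subsets of $F$ containing $i$ have mean $z=(x_i+L\bar x)/m$, where $\bar x$ is the centroid of $F\setminus\{i\}$. By (11),
$$\frac{\|z-y\|^2}n\to\frac{1+u}{m^2}+\Big(1-\frac1{m^2}\Big)\Big(1-\frac uL\Big)=1-\frac um=:\beta^2 .$$
Replacing $y$ by $y+v$ adds $(\text{centroid of }S-y,\,v)-\|v\|^2/2$ to the logarithm of the term of $f$ indexed by $S$. Apply Jensen's inequality inside each $F$, and note that each $S$ lies in at most $N^{k-m}$ sets $F$. For $\|v\|\le\varepsilon\sqrt n$ this gives
$$f(y+v)\ge a\ell\exp\{-n(\beta\varepsilon+\varepsilon^2/2)-o(n)\}.\tag{13}$$

Let $\Omega$ have the volume of a ball of radius $\varrho\sqrt n$. By the Brunn–Minkowski inequality, its $\varepsilon\sqrt n$-neighbourhood has volume at least $(1+\varepsilon/\varrho)^n\operatorname{vol}\Omega$. Integrate (13) over this neighbourhood and use (12). We get
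$$\ln(1+\varepsilon/\varrho)\le\beta\varepsilon+\varepsilon^2/2+o(1).$$
Since $\varepsilon>0$ is arbitrary, $\liminf\varrho\ge1/\beta$. Now (13) with $v=0$ yields
$$d_i\ge e^{-o(n)}\ell\,(2\pi e/\beta^2)^{n/2}=\exp\Big\{-n\Big[\frac u2+\frac12\ln\Big(1-\frac um\Big)\Big]-o(n)\Big\}.$$
The bracket increases on $[0,L]$, so it is at most $E_{\rm cr}$. This contradicts $d_i\le e^{-nE}$. ▲

## § 3. Proof of Theorem 1

**Choice of the subcode.** We have $M(1-P_{\rm e})\le L\int\max_ip_i\le e^{Cn}$, so $\ln M=O(n)$. The quantity $\mathcal E$ is the integral of the sum of all densities minus the $L$ largest. It is therefore superadditive over disjoint subcodes.

Fix $E_{\rm cr}<E'<E''<E$ and put $\theta=e^{-nE''}$. Call a subcode $D$ *dense* if $W(D)>\theta|D|$. We claim that an inclusion-minimal dense $D$ satisfies $\mathcal E(D)\ge\theta|D|/C$.

If $|D|=m$, then $\mathcal E(D)=W(D)$ and the claim holds. Otherwise, average the inequalities $W(D\setminus\{i\})\le\theta(|D|-1)$ over $i$ to get $W(D)\le m\theta|D|$. Define the degree of a word as the sum of $w(S)$ over the sets $S$ containing it. Every nonempty subset of $D$ then has a word of degree at most $m^2\theta$ in that subset. Removing such words one at a time shows that $D$ is $m^2\theta$-sparse, and (8) proves the claim.

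Delete minimal dense subcodes from $\mathcal C$ until none remain. By superadditivity, at most $C\mathcal E(\mathcal C)/\theta\le CMe^{-n(E-E'')}$ words are deleted. The rest of the code has $W\le\theta M$.

Next delete the words of degree greater than $e^{-nE'}$. There are at most $mMe^{-n(E''-E')}$ of them. In the remaining code $\mathcal C'$ all degrees are at most $e^{-nE'}$. Proposition 1 gives
$$W(\mathcal C')\le2K^L\mathcal E(\mathcal C')\le2K^L\mathcal E(\mathcal C).$$

**The case $L=1$.** From now on all quantities refer to $\mathcal C'$. It suffices to prove $W-\mathcal E\le e^{-cn}W$.

Put $z_{ij}=e^{-\|x_i-x_j\|^2/8}$. By (9), $z_{ij}\le n\,w(\{i,j\})$. For a given pair write $y=\bar x+\xi$, where $\bar x=(x_i+x_j)/2$. Then $\sqrt{p_ip_j}=z_{ij}\phi(\xi)$. Let $B_{ij}$ be the event that $p_k\ge\min\{p_i,p_j\}$ for some third word $k$. Then
$$W-\mathcal E=\int\sum_{k\ge3}(k-2)p_{(k)}\,dy\le\sum_{i<j}z_{ij}\mathbf P(B_{ij}),$$
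where $\xi$ is standard Gaussian.

Fix a small $\delta>0$. For $k\ne i,j$ put
$$h_k(\xi)=\ln\frac{p_k}{\sqrt{p_ip_j}}=(\xi,x_k-\bar x)-\frac{\|x_k-\bar x\|^2}2+\frac{\|x_i-x_j\|^2}8 .$$
These functions are $2\sqrt{An}$-Lipschitz. Outside an event of probability $2e^{-\delta^2n/(2A)}$ we have $\min\{p_i,p_j\}\ge e^{-\delta n}\sqrt{p_ip_j}$, and then $B_{ij}$ implies $\max_kh_k\ge-\delta n$. Put
$$P_{ij}=\mathbf P(\max_kh_k\ge-\delta n),\qquad\varepsilon=\delta^2/(40A).$$
It remains to bound $\sum z_{ij}P_{ij}$. We split the pairs into three classes.

1. *Pairs with $P_{ij}\le e^{-\varepsilon n}$.* They contribute at most $ne^{-\varepsilon n}W$.

2. *Pairs with $\mathbf Eh_k\ge-2\delta n$ for some $k$.* By the parallelogram law, $z_{ij}\le e^{\delta n}z_{ik}z_{jk}$. So these pairs contribute at most
$$e^{\delta n}\sum_k\Big(\sum_{i\ne k}z_{ik}\Big)^2\le2n^2e^{(\delta-E')n}W .$$

3. *All other pairs.* Here each event $\{h_k\ge-\delta n\}$ has probability at most $e^{-\delta^2n/(8A)}\le P_{ij}/(2K)$. Form groups of indices $k$ greedily, closing a group as soon as the union of its events has probability at least $P_{ij}/(2K)$. Each such union has probability at most $P_{ij}/K$, so we obtain at least $K$ disjoint groups.

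   By Gaussian concentration, the maximum of $h_k$ over a group is at least $-\delta n-6\sqrt{A\varepsilon}\,n\ge-2\delta n$ with probability $1-o(1)$. Thus $\min\{p_i,p_j,p_{(K)}\}\ge e^{-2\delta n}\sqrt{p_ip_j}$ with probability at least $1/2$. Hence
$$z_{ij}\le2e^{2\delta n}\int\min\{p_i,p_j,p_{(K)}\}\,dy .$$
   The sum of the integrands over all pairs is at most
$$K^2p_{(K)}+\sum_{k>K}kp_{(k)}\le(1+\ln M)G_K.$$
   By (8), this class contributes at most $Cne^{(2\delta-c)n}W$.

For small $\delta$ all three contributions are exponentially smaller than $W$. ▲

## § 4. Intersections of caps. Proof of Theorem 2

A continuous function $F$ on $[-1,1]$ is *positive definite* if the matrix $F(\rho_{ij})$ is positive semidefinite for all unit vectors in $\mathbb R^n$ with inner products $\rho_{ij}$. Such functions have nonnegative Gegenbauer coefficients, are closed under products, and include the powers of $\rho$. For any $N$ unit vectors they satisfy $\sum_{i,j}F(\rho_{ij})\ge N^2\int F\,d\nu$.

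The next lemma combines Welch's power inequality [13] with the passage to neighbourhoods used in [14] to count cliques. For binary codes, linear programming was applied to the list decoding radius in [15].

**Lemma 1.** *Let $j\ge1$, $0\le\tau\le1/3$ and $r>(j-1)V(\tau)$, where $V(0)=0$. Take $N\ge e^{rn}$ caps on the unit sphere, each of normalized measure at least $v=(1-\tau)^{n/2}e^{-o(n)}$. Then the measures of their $j$-fold intersections sum to at least $e^{-o(n)}(Nv)^j$.*

**Proof.** The lemma is asserted for every sequence of configurations. We may therefore pass to subsequences, and its $o(n)$ term is uniform over configurations.

We use induction on $j$, the case $j=1$ being trivial. If $\tau=0$, then $Nv\to\infty$, and Jensen's inequality for the covering multiplicity gives the claim. Let $\tau>0$, and shrink the caps to $\{y:(x_i,y)\ge\sqrt{\tau_n}\}$ with $\tau_n\to\tau$.

Take an odd $k$ with $k/n\to\kappa=\tau^2/(1-\tau^2)$. The function $\rho^k+\rho^{k+1}$ is positive definite, is nonpositive for $\rho\le0$, and has $\nu$-mean $e^{-nV(\tau)+o(n)}$. Since $r>V(\tau)$, the diagonal terms are negligible, and
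$$\sum_{i\ne l,\ \rho_{il}>0}\rho_{il}^k\ge N^2e^{-nV(\tau)-o(n)} .$$
So for some $\rho\in(0,1]$ there are $\delta N^2$ ordered pairs $i\ne l$ with $\rho_{il}=\rho+o(1)$, where
$$\tfrac1n\ln\delta\ge-V(\tau)-\kappa\ln\rho-o(1).$$
Call such points neighbours.

Fix $i$ and a value of $(x_i,y)$ in $[\sqrt{\tau_n},\sqrt{\tau_n}+1/n]$. This band has measure $ve^{-o(n)}$. The point $y$ now ranges over a sphere of one dimension less. On it each neighbour of $x_i$ cuts out a cap of measure at least
$$v'=(1-\tau')^{n/2}e^{-o(n)},\qquad\text{where }(1-\tau)(1-\tau')=1-\frac{2\tau}{1+\rho}.$$
Hence $\frac1n\ln(\delta v'/v)\ge\Phi(\rho)-o(1)$, where
$$\Phi(\rho)=-V(\tau)-\kappa\ln\rho+\frac12\ln\Big(1-\frac{2\tau}{1+\rho}\Big)-\ln(1-\tau).$$
We have $\Phi(\tau)=0$, and $\Phi'(\rho)$ has the sign of $(\rho-\tau)(1-2\tau-\tau\rho)$. Since $\tau\le1/3$, it follows that $\Phi\ge0$ on $(0,1]$. Thus $\delta v'\ge ve^{-o(n)}$. In particular $\tau'\le\tau$, because $\delta\le1$.

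Points with at least $\delta N/2\ge e^{n(r-V(\tau))-o(n)}$ neighbours account for at least half of the pairs. Since $V$ increases, the induction hypothesis applies to their neighbourhoods. Summing over these points and integrating over the bands gives at least
$$e^{-o(n)}Nv(\delta Nv')^{j-1}\ge e^{-o(n)}(Nv)^j.\qquad ▲$$

**Proposition 2.** *If $R>R_{\rm cr}-\gamma$, every code with $M=e^{Rn+o(n)}$ words satisfies*
$$W\ge M\exp\{-n[E_{\rm cr}+L(R_{\rm cr}-R)]-o(n)\}.\tag{14}$$

**Proof.** Write $\tau=\tau_{\rm cr}$ and $u=u_{\rm cr}$, and let $a$ attain the maximum defining $\gamma$. Let $\hat x_i$ be the normalized codewords, with caps $\{\hat y:(\hat x_i,\hat y)\ge\sqrt\tau\}$.

Define $\zeta\in[0,1)$ by $1-\zeta^2\tau=(1-\tau)/(1-a)$. Generate a uniform unit vector $\hat y$ by first drawing a uniform $z$, and then drawing $\hat y$ uniformly subject to $(\hat y,z)=\zeta$. The number of words with $(\hat x_i,z)\in[\zeta\sqrt\tau,\zeta\sqrt\tau+1/n]$ has mean
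$$\bar N=M\Big(\frac{1-\tau}{1-a}\Big)^{n/2}e^{o(n)}.$$
This exceeds $e^{rn}$ for some $r>LV(a)$. Given $z$, the cap of each such word has conditional measure $(1-a)^{n/2}e^{o(n)}$.

Apply Lemma 1 to those $z$ for which the number of words is at least $\bar N/2$. They carry at least half of the mean. So the $m$-fold intersections of the caps have total measure at least $e^{-o(n)}\big(M(1-\tau)^{n/2}\big)^m$.

Put $b=1+A-u$. Equation (1) gives
$$Ab\tau=(A-u)^2,\qquad b(1-\tau)=(1-u/m)^{-1}.$$
Suppose that $bn\le\|y\|^2\le bn+1$ and the direction of $y$ lies in the cap of $x_i$. Then $\|y-x_i\|^2\le(1+u)n+1$. Integration over this shell gives
$$W\ge e^{-o(n)}b^{n/2}e^{-un/2}\big(M(1-\tau)^{n/2}\big)^m,$$
which is (14). ▲

Now let $R_{\rm cr}-\gamma<R<R_{\rm cr}$. By (2), Theorem 1 applies to a nearly optimal code. Applying (14) to the subcode $\mathcal C'$ gives the converse of (2). The case $R=R_{\rm cr}$ is classical. This proves Theorem 2. ▲

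## § 5. Linear programming. Proof of Theorem 3

Put $\lambda(\tau)=I'(\tau)=\tau/(1-\tau^2)$. For $L=1$ we have $\lambda(\tau_{\rm cr})=A/4$.

We bound the union bound from below by the linear programming method for energy. Cohn and de Courcy-Ireland [16] showed that this method can be asymptotically sharp for Gaussian potentials in Euclidean space.

**Proposition 3.** *Let $0<\tau<1$, $R>R_{\rm D}(\tau)$ and $\delta>0$. Put $q(\rho)=Q\big(\sqrt{2n\lambda(\tau)(1-\rho)}\big)$. Then any $M\ge e^{Rn}$ unit vectors satisfy*
$$\sum_{i\ne j,\ \rho_{ij}\ge\tau-\delta}q(\rho_{ij})\ge(1-e^{-cn})M^2\int q\,d\nu .$$

The proof uses two lemmas, proved in the Appendix. Put
$$e_s(\rho)=\exp\{n[I(s)+\lambda(s)(\rho-s)]\}.$$
Since $I''\ge1$, we have $e_s(\rho)\le\exp\{n[I(\rho)-(\rho-s)^2/2]\}$.

**Lemma 2.** *Let $R>R_{\rm D}(\tau)$. There are $c_0,C,\varepsilon>0$ such that the following holds for all large $n$ and all $s\in[\tau/2,\tau]$. There is a random variable $s'$ with $|s'|\le s$ and $s-s'\le C\Theta^2$, where $\Theta\sim\mathcal N(0,1/(2\varepsilon n))$. There is also a positive definite $H$ such that, with $J=\mathbf E\,e_{s'}$,*
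$$0\le H\le J,\qquad H(1)\le e^{n(R-c_0)},\qquad\int(J-H)\,d\nu\le e^{-c_0n}.$$

**Lemma 3.** *Let $f=f_n$ be analytic in a fixed disc about $\tau$ and real on the real axis. Suppose $|f|\le C$ and $f(\tau)\ge1/C$. Let $\delta>0$ be small in terms of $C$ and the disc, and let $\kappa>0$. Then there is a polynomial $e^{n\kappa\rho}\hat f(\rho)$, with nonnegative coefficients in powers of $1+\rho$, such that $\hat f\le2C$ on $[-1,1]$ and*

- *$\hat f\ge f-e^{-cn}$ for $|\rho-\tau|\le\delta$;*
- *$\hat f\le f+e^{-cn}$ for $|\rho-\tau|\le3\delta$;*
- *$\hat f\le e^{-cn}$ for $\tau+3\delta\le\rho\le1$.*

**Proof of Proposition 3.** We may assume that $\delta$ is small. Take $\kappa>0$ much smaller than $\delta$ and $c_0$. Define $s$ by $\lambda(s)=\lambda(\tau)-\kappa$, and apply Lemma 2. The constants $C$ below do not depend on $\delta$ or $\kappa$. We have $\tau-\kappa\le s<\tau$ and
$$e_\tau=De^{n\kappa(\rho-\tau)}e_s,\qquad1\le D\le e^{Cn\kappa^2}.$$

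*Step 1: the auxiliary function.* We have
$$J(\rho)/e_s(\rho)=\mathbf E\exp\{-n[(\lambda(s)-\lambda(s'))(\rho-s)+\Delta]\},\qquad0\le\Delta\le C\Theta^4 .$$
So $J\le e_s$ on $[s,1]$. Also, $|J/e_s|\le2$ in a complex disc of fixed radius about $s$, and $J(s)/e_s(s)\to1$. By Cauchy's estimate, $|J/e_s|\ge1/4$ in a smaller disc of fixed radius. Finally, $s-s'>\eta/2$ has exponentially small probability for each $\eta>0$. Hence
$$J(\rho)\le e^{n(I(\rho)-c(\eta))},\qquad\rho\le s-\eta.\tag{15}$$

Put $\tilde q=q/\int q\,d\nu$. By Laplace's method, $\int q\,d\nu$ is of order $n^{-1/2}e^{-n[\lambda(\tau)(1-\tau)+I(\tau)]}$. The formula
$$Q(z)e^{z^2/2}=(2\pi)^{-1/2}\int_0^\infty e^{-zv-v^2/2}\,dv$$
then shows that $\tilde q/e_\tau$ is analytic and bounded in a disc about $\tau$. On $[-1,1]$ this ratio is increasing and lies between $1/C$ and $C\sqrt n$.

Thus Lemma 3 applies to $f=(\tilde q/e_\tau)(e_s/J)$. Put
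$$P=De^{n\kappa(\rho-\tau)}\hat f,\qquad F=HP.$$
The function $F$ is positive definite, and $JP=\tilde q\,\hat f/f$ near $\tau$. For $\rho\ge\tau+3\delta$ we have $JP\le e^{-cn}e_\tau$. Therefore
$$F\le(1+e^{-cn})\,\tilde q,\qquad\rho\ge\tau-\delta.\tag{16}$$
Moreover, $0\le P\le e^{Cn\kappa}$, and all but an exponentially small part of the mass of $\tilde q\,d\nu$ lies in $|\rho-\tau|\le\delta$. So
$$\int F\,d\nu\ge\int JP\,d\nu-e^{Cn\kappa-c_0n}\ge1-e^{-cn},\qquad\frac{F(1)}M\le e^{-c_0n/2}.\tag{17}$$

*Step 2: distant pairs.* Let $\mu$ be the empirical distribution of $\rho_{ij}$ over all $M^2$ pairs, and put $Z=\int H\,d\mu$. We may assume that
$$M^{-2}\sum_{i\ne j,\ \rho_{ij}\ge\tau-\delta}\tilde q(\rho_{ij})\le1,$$
since otherwise there is nothing to prove. Put $\eta=\delta/8$, and split the integral $Z$ into three parts.

For $\rho\ge s-\eta$ we have $H\le2e_s\le Ce^{n\kappa\delta/4}\tilde q$. So this range, with the diagonal included, contributes at most $1+Ce^{n\kappa\delta/4}$.

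For the middle range, it is shown in the Appendix that
$$\int_{|\rho|\le s-\eta}e^{nI(\rho)}\,d\mu\le e^{o(n)}Z.\tag{18}$$
By (15), this range contributes $o(Z)$.

Finally, $\rho H(\rho)$ is positive definite, so $\int\rho H\,d\mu\ge0$. Hence the range $\rho<-(s-\eta)$ contributes at most $C\int_{\rho>0}H\,d\mu$.

Together these bounds give $Z\le Ce^{n\kappa\delta/4}$. Consequently,
$$\int_{\rho<\tau-\delta}F\,d\mu\le CDe^{-n\kappa\delta}Z\le e^{-n\kappa\delta/2}.\tag{19}$$
Substituting (16), (17) and (19) into $\int F\,d\mu\ge\int F\,d\nu$ proves the proposition. ▲

We now prove Theorem 3. For $\tau=\tau_{\rm cr}$ we have $W=\sum_{i\ne j}q(\rho_{ij})$. Averaging over random codes gives $P_1\le(M-1)\int q\,d\nu$.

Conversely, Theorem 1 applies to nearly optimal codes by (2). Proposition 3, applied to the subcode $\mathcal C'$, gives the matching lower bound in (5).

Formula (6) follows by Laplace's method. The function $A(1-\rho)/4+I(\rho)$ has its minimum $E_{\rm cr}+R_{\rm cr}$ at $\tau_{\rm cr}$. Its second derivative there is $(1+\tau_{\rm cr}^2)/(1-\tau_{\rm cr}^2)^2$.

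For $\tau\le\tau_{\rm cr}$ and $\rho\ge\tau-\delta$ we have
$$Q\Big(\sqrt{An(1-\rho)/2}\Big)\ge q(\rho)\exp\{-n(A/4-\lambda(\tau))(1-\tau+\delta)-o(n)\}.$$
Theorem 1 and Proposition 3 now give (7) on letting $\delta\to0$. ▲

## APPENDIX

**Proof of Lemma 2.** The use of classical–quantum channels to bound codes is due to Alrabiah and Guruswami [17]. A bosonic form of the construction in [10] is noted in [11]. Here we need a version that lies pointwise below a mixture of Gaussian kernels.

We use the following standard facts [18, Chapter 12], with the vacuum covariance equal to the identity.

- The thermal state with mean photon number $b$ is $(1-\xi)\xi^{\mathsf a^\dagger\mathsf a}$, where $\xi=b/(1+b)$. Its covariance is $(1+2b)\,\mathrm{Id}$ and its entropy is $g(b)$.
- Let $U,U'$ be positive matrices, and suppose that $U'^{1/2}UU'^{1/2}$ has eigenvalues $(1+2b_j)^2\ge1$. Then there is a centred Gaussian state with position covariance $U$ and momentum covariance $U'$. It is unitarily equivalent to the product of thermal states with means $b_j$.
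- A Gaussian random displacement of the position adds its covariance to $U$.

*The states.* Choose parameters in (4) with $\Gamma>\tau$ and $\chi+4\varepsilon\le R$ for some $\varepsilon>0$. Put
$$\nu_l=1+2a_l,\qquad v_l^2=\alpha_l(\nu_l^2-1)/\nu_l,\qquad U'=\operatorname{diag}(\nu_l),\qquad U=U'-vv^{\mathsf T}.$$
The partial fraction expansion
$$\frac{(z-1)\prod_j(z-(1+2b_j)^2)}{\prod_l(z-\nu_l^2)}=1+\sum_l\frac{\nu_lv_l^2}{z-\nu_l^2}$$
shows that $U'^{1/2}UU'^{1/2}$ has eigenvalues $1$ and $(1+2b_j)^2$. The corresponding state $\omega$ has entropy $S_0=\sum_jg(b_j)$.

For $X\in\mathbb R^n$, let $\omega_X$ be the product of $n$ copies of $\omega$, with positions displaced by $X_1v,\dots,X_nv$. Its average over a standard Gaussian $X$ is a product $\sigma$ of thermal states, with entropy $n(S_0+\chi)$. Its average over $X\sim\mathcal N(Y,\mathrm{Id})$ is the correspondingly displaced state $\sigma_Y$.

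Put $A_Y=\sigma^{-1/4}\sigma_Y\sigma^{-1/4}$. For one mode with position displacement $2x$, this operator is
$$(1-\xi)^{1/2}e^{-(1-\xi)x^2}\,e^{b\mathsf a^\dagger}\xi^{\mathsf a^\dagger\mathsf a/2}e^{\bar b\mathsf a},\qquad b=(1-\xi)\xi^{-1/4}x .$$
Conjugation by $\sigma^{i\theta}$ multiplies $b$ by $\xi^{i\theta}$. Normal ordering and the identity
$$\operatorname{tr}\big(e^{b\mathsf a^\dagger}\xi^{\mathsf a^\dagger\mathsf a}e^{b'\mathsf a}\big)=(1-\xi)^{-1}e^{bb'/(1-\xi)}$$
show that two such operators, one of them conjugated, have product of trace $\exp\{2xx'(1-\xi)\xi^{-1/2}\cos(\theta\ln\xi)\}$. Multiplying over the modes, we get
$$\operatorname{tr}(\sigma^{i\theta}A_Y\sigma^{-i\theta}A_{Y'})=e^{\Gamma(\theta)(Y,Y')},\qquad\Gamma(\theta)=\sum_l\alpha_lt(a_l)\cos\Big(\theta\ln\frac{1+a_l}{a_l}\Big).\tag{20}$$

*The majorant.* Put
$$\mathsf N=-\ln\sigma,\qquad h(x)=(\pi\varepsilon n)^{-1/4}e^{-x^2/(2\varepsilon n)},\qquad T_z=h(\mathsf N-z)e^{\mathsf N/2}.$$
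The operators $T_z$ are positive, and $\|T_z\|^2\le e^{z+\varepsilon n/4}$. Also
$$\int h(x-z)h(x'-z)\,dz=\mathbf Ee^{i\Theta(x-x')}.$$
Define
$$j(X,X')=\int_{\mathbb R}\operatorname{tr}(T_z\omega_XT_z\omega_{X'})\,dz\ge0 .$$
Expand in an eigenbasis of $\sigma$ and use (20). This shows that the mean of $j$ over independent $X\sim\mathcal N(Y,\mathrm{Id})$ and $X'\sim\mathcal N(Y',\mathrm{Id})$ is $\mathbf Ee^{\Gamma(\Theta)(Y,Y')}$.

Let $\mathsf M_s$ be the Mehler kernel, that is, the density of a pair of $s$-correlated standard Gaussian vectors relative to an independent pair. Its corresponding mean is $e^{s(Y,Y')}$. By uniqueness of Laplace transforms, $j=\mathbf E\,\mathsf M_{\Gamma(\Theta)}$ almost everywhere.

*Truncation.* Let $\omega'_X\le\omega_X$ be obtained by deleting the eigenvalues larger than $e^{-n(S_0-\varepsilon)}$. By Chernoff's bound, their sum is at most $e^{-cn}$. Put $z_0=n(S_0+\chi+\varepsilon)$ and
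$$k(X,X')=\int_{z\le z_0}\operatorname{tr}(T_z\omega'_XT_z\omega'_{X'})\,dz .$$
This is a Gram kernel, and $0\le k\le j$. Moreover,
$$k(X,X)\le\int_{z\le z_0}\|T_z\|^2\operatorname{tr}(\omega_X'^2)\,dz\le e^{n(\chi+3\varepsilon)}.$$

Write the standard Gaussian average of $\omega'_X$ as $\sigma-\Delta$, where $\Delta\ge0$ and $\operatorname{tr}\Delta\le e^{-cn}$. Since $T_z\sigma T_z=h^2(\mathsf N-z)$, the Gaussian mean of $k$ is at least
$$\int_{z\le z_0}\operatorname{tr}\big(h^2(\mathsf N-z)\sigma\big)\,dz-2\operatorname{tr}\Delta\ge1-e^{-c'n}.$$
The last step is again Chernoff's bound: in the state $\sigma$, the observable $\mathsf N$ is a sum of $n$ independent identically distributed terms with mean $S_0+\chi$ and exponential tails. The Gaussian mean of $j$ is one, so that of $j-k$ is at most $e^{-c'n}$.

*Passage to the sphere.* Put $\beta=\sqrt{s/\Gamma}$, which is bounded away from one. For a unit vector $x$ let $X=\beta\sqrt n\,x+\sqrt{1-\beta^2}\,G$, where $G$ is standard Gaussian. Define $H((x,x'))$ as the mean of $k(X,X')$ over independent $G,G'$ and a common uniform rotation of $x,x'$. Then $H$ is positive definite, and $H(1)\le e^{n(R-\varepsilon)}$.

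We have $\mathsf M_s(\sqrt n\,x,\sqrt n\,x')=e_s((x,x'))$. By the semigroup property of $\mathsf M_s$, the same averaging turns $j$ into $J$, with $s'=s\Gamma(\Theta)/\Gamma$. This $s'$ has the stated properties.

It remains to show that for uniform $x$ the density of $X$ is at most $C\sqrt n$ times the standard Gaussian density. The ratio of the densities is $\psi(\sqrt n)$, where $\psi(r)=\mathbf E_x\mathsf M_\beta(rx,X)$. The function $\psi(r)e^{\beta^2r^2/(2(1-\beta^2))}$ increases in $r$. Also $\mathbf E\psi(\|G\|)=1$ and $\mathbf P(n\le\|G\|^2\le n+1)\ge c/\sqrt n$. Thus $\psi(\sqrt n)\le C\sqrt n$, and $\int(J-H)\,d\nu\le Cne^{-c'n}$. ▲

**Proof of Lemma 3.** Regard $f$ as a function of $z=1+\rho$, and put $z_0=1+\tau$ and $N=n\kappa$. Let $f_d$ be its Taylor polynomial at $z_0$ of degree $d=\lfloor\eta n\rfloor$, where $\eta>0$ is much smaller than $\kappa\delta^2$. In the disc of half the radius, $|f-f_d|\le C2^{-d}$. Everywhere, $|f_d(z)|\le C_1^d(1+|z|)^d$.

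Write $e^{Nz}f_d(z)=\sum_kh_k(Nz)^k/k!$. For $k\ge1$, Cauchy's formula gives
$$h_k=\frac{k!\,e^k}{2\pi k^k}\int_{-\pi}^{\pi}e^{k(e^{i\varphi}-1-i\varphi)}f_d\Big(\frac kNe^{i\varphi}\Big)\,d\varphi .$$
The weight in this integral has total integral one and bounded $L^1$ norm. Its modulus is at most $C\sqrt k\,e^{-k(1-\cos\varphi)}$. Hence $|h_k|\le CC_1^d(1+k/N)^d$ for all $k$. Moreover, $h_k=f(k/N)+o(1)$ uniformly for $|k/N-z_0|\le4\delta$. In that range $h_k$ is therefore positive and at most twice the bound on $|f|$.

For $k$ Poisson with mean $Nz$ we have $f_d(z)=\mathbf Eh_k$. Set
$$\hat f=\mathbf E\big[h_k\,\mathbf 1\{|k/N-z_0|\le2\delta\}\big].$$
Then $e^{n\kappa\rho}\hat f$ is a polynomial in $z$ with nonnegative coefficients, and $\hat f\le2C$.

For $0\le z\le2$, the event $|k/N-z|\ge\delta$ has probability at most $2e^{-c\kappa\delta^2n}$, while $\mathbf Eh_k^2\le e^{C\eta n}$. By the Cauchy–Schwarz inequality, this event contributes exponentially little to either expectation. The three remaining bounds follow. For the second one, we also use that the omitted terms with $|k/N-z_0|\le4\delta$ are positive. ▲

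**Proof of formula (18).** Fix $|\rho_0|\le s-\eta$ and put $r=\rho_0/s$. Let $\Lambda$ be the indicator of $[r-\varepsilon',r+\varepsilon']$, normalized by $\int\Lambda\,d\nu=1$. Put
$$\tilde H((x,x'))=\mathbf E_z\,H((x,z))\Lambda((z,x')),$$
where $z$ is uniform on the sphere. By the Funk–Hecke formula, this convolution multiplies the Gegenbauer coefficients of $H$ by numbers in $[-1,1]$. So $\int\tilde H\,d\mu\le Z$.

Since $J\ge e_s/4$ near $s$ and $\int(J-H)\,d\nu\le e^{-c_0n}$, the measure $H\,d\nu$ gives mass at least $1/C$ to every fixed neighbourhood of $s$.

Given $(x,x')=\rho$ and $(x,z)=a$, we have
$$(z,x')=a\rho+\sqrt{(1-a^2)(1-\rho^2)}\,U,$$
where $U$ is a coordinate of a uniform unit vector in $\mathbb R^{n-1}$. For $a=s$ and $\rho=\rho_0$, the value $r$ is attained at a point where $1-U^2=(1-r^2)/(1-\rho_0^2)$. The height of $\Lambda$ has exponent $I(r)+O(\varepsilon')$.

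Therefore $\tilde H(\rho)\ge e^{n(I(\rho)-\varepsilon'')}$ in a neighbourhood of $\rho_0$ independent of $n$, where $\varepsilon''\to0$ as $\varepsilon'\to0$. Covering $[-(s-\eta),s-\eta]$ by finitely many such neighbourhoods gives (18). ▲

## REFERENCES

1. C. E. Shannon, Probability of error for optimal codes in a Gaussian channel, *Bell Syst. Tech. J.* 38 (1959).
2. C. E. Shannon, R. G. Gallager, E. R. Berlekamp, Lower bounds to error probability for coding on discrete memoryless channels, I, II, *Inform. Control* 10 (1967).
3. R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968, § 7.4 and Problem 5.20.
4. Y. Zhang, S. Vatedka, Multiple packing: lower bounds via error exponents, *IEEE Trans. Inform. Theory* 70 (2024).
5. A. Ashikhmin, A. Barg, S. Litsyn, A new upper bound on the reliability function of the Gaussian channel, *IEEE Trans. Inform. Theory* 46 (2000).
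6. A. Barg, A. McGregor, Distance distribution of binary codes and the error probability of decoding, *IEEE Trans. Inform. Theory* 51 (2005).
7. Y. Ben-Haim, S. Litsyn, Improved upper bounds on the reliability function of the Gaussian channel, *IEEE Trans. Inform. Theory* 54 (2008).
8. M. V. Burnashev, Code spectrum and reliability function: Gaussian channel, *Probl. Inform. Transm.* 43:2 (2007); arXiv:0706.0682.
9. G. A. Kabatiansky, V. I. Levenshtein, Bounds for packings on a sphere and in space, *Probl. Inform. Transm.* 14:1 (1978).
10. OpenAI, *Ten Advances in Mathematics and Theoretical Computer Science*, 2026.
11. A. Salmon, The rate of the Delsarte bound for binary codes and spheres, arXiv:2610.21263.
12. N. Zubrilina, Beyond Cohn–Elkies, arXiv:2612.31342.
13. L. R. Welch, Lower bounds on the maximum cross correlation of signals, *IEEE Trans. Inform. Theory* 20 (1974).
14. Y. Kohayakawa, B. Nagle, V. Rödl, M. Schacht, Weak hypergraph regularity and linear hypergraphs, *J. Combin. Theory Ser. B* 100 (2010).
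15. Y. Polyanskiy, Upper bound on list-decoding radius of binary codes, *IEEE Trans. Inform. Theory* 62 (2016).
16. H. Cohn, M. de Courcy-Ireland, The Gaussian core model in high dimensions, *Duke Math. J.* 167 (2018).
17. O. Alrabiah, V. Guruswami, Binary code rate bounds via classical–quantum channels, arXiv:2608.09347.
18. A. S. Holevo, *Quantum Systems, Channels, Information*, De Gruyter, 2012.
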